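\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\plim}[1]{#1\text{-}\lim\nolimits}
\newenvironment{proofclaim}{\noindent\textbf{Proof of the claim.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title[Products of countably compact groups]{Precompact groups from products of countably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

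\begin{abstract}
We prove in $\ZFC$ that every precompact Abelian group is a quotient of a closed subgroup of a product of countably compact Abelian groups, and that the non-Abelian analogue is false. This settles a problem of Dikranjan and Tkachenko. The same method gives, for each $n\geq 1$, a group $G$ such that $G^n$ is countably compact and $G^{n+1}$ is not selectively pseudocompact, which answers in $\ZFC$ a question of Garc\'{\i}a-Ferreira and Tomita.
\end{abstract}

\maketitle

\section{Introduction}

The class of compact groups is closed under products, closed subgroups and quotients. Countably compact groups have the last two closure properties but lack the first, as van Douwen \cite{vD} showed under $\MA$ and Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} showed in $\ZFC$. They are, however, precompact, and precompactness survives all three operations. It is natural to ask whether anything more survives:

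\begin{question}[Dikranjan--Tkachenko \cite{DT}]\label{q:DT}
Can every precompact group, or at least every precompact Abelian group, be obtained from countably compact groups by forming products, closed subgroups and continuous homomorphic images?
\end{question}

The best result known to us is that of \cite{DT}: under $\MA$, every precompact Abelian group of size at most $\cc$ can be reached by products, closed subgroups and continuous isomorphic images.

\smallskip

One may also ask how much compactness the product itself retains. It is pseudocompact by the theorem of Comfort and Ross \cite{CR}. Garc\'{\i}a-Ferreira and Ortiz-Castillo \cite{GO} introduced a property lying between countable compactness and pseudocompactness. In the terminology of \cite{DAS}, a space is \emph{selectively pseudocompact} if from any non-empty open sets $U_k$, $k\in\omega$, one can pick points $x_k\in U_k$ so that the sequence $\langle x_k: k\in\omega\rangle$ has a cluster point.

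\begin{question}[Garc\'{\i}a-Ferreira--Tomita \cite{GT1}]\label{q:GT}
Is the product of two selectively pseudocompact groups selectively pseudocompact?
\end{question}

Counterexamples have been constructed from $\CH$ \cite{GT2} and from two non-isomorphic selective ultrafilters \cite{GT3}. For the stronger property of countable pracompactness, Bardyla, Ravsky and Zdomskyy \cite{BRZ} gave a counterexample under $\MA$. Tomita and Trianon-Fraga \cite{TT2} record both problems as open in $\ZFC$. They also ask whether $\omega$ can be the least exponent at which the powers of a group fail to be selectively pseudocompact. The method of \cite{HMRS} has by now produced several other $\ZFC$ examples \cite{RST,TT1,TR}, but to our knowledge none of them decides these questions.

\smallskip

We answer Questions \ref{q:DT} and \ref{q:GT} in $\ZFC$. Every precompact Abelian group, of any size, is a quotient of a closed subgroup of a product of countably compact Abelian groups, and two factors suffice for groups of size at most $2^{\cc}$ (Theorem \ref{t:main}). Commutativity cannot be dropped (Theorem \ref{t:free}). For every $n\geq1$ there is a group whose $n$th power is countably compact and whose $(n+1)$st power is not selectively pseudocompact (Theorem \ref{t:selective}), whereas a first failure at an infinite exponent is impossible (Proposition \ref{p:finite}).

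\smallskip

The tool we take from \cite{HMRS} is a large family of ultrafilters, any countably many of which live on separate blocks of integers and ignore the deletion of a few points from each block. It is recalled in Section 2. We do not try to destroy convergent sequences. Instead we use the ultrafilters to choose Bohr limits for the null sequences of a sequentially compact group. Section 3 introduces this construction and applies it to $2^\omega$, where linear algebra is enough to answer Question \ref{q:GT}. Section 4 applies it to a $\Sigma$-product of circles and answers Question \ref{q:DT}. There we need an approximate form of the deletion argument, which is due to Trianon Fraga and Rodrigues \cite{TR} in the torsion-free case.

\section{Notation and terminology}

All topological groups are Hausdorff. A group is \emph{precompact} if it is a subgroup of a compact group; pseudocompact groups are precompact \cite{CR}. A \emph{quotient} is an image under an open continuous homomorphism. A \emph{null sequence} is a sequence converging to the neutral element. We write $\T=\mathbb R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. Our general reference is \cite{AT}.

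Let $\omega^*$ be the space of free ultrafilters on $\omega$. For $p\in\omega^*$, the formula $x=\plim{p}_k x_k$ means that $\{k:x_k\in U\}\in p$ for each neighbourhood $U$ of $x$. The cluster points of a sequence are exactly its $p$-limits for $p\in\omega^*$, and a space is countably compact when each sequence in it has a cluster point. A space is \emph{$\omega$-bounded} if its countable subsets have compact closures; then every sequence has a $p$-limit for every $p$. A space is \emph{countably pracompact} if it has a dense subset all of whose sequences have cluster points in the space. Such a space is clearly selectively pseudocompact.

\begin{fact}\label{f:basic}
Let $L$ be a compact Abelian group and $G$ a countably compact subgroup of $L$.
\begin{enumerate}[\upshape(1)]
\item If $N$ is an $\omega$-bounded subgroup of $L$, then $G+N$ is countably compact.
\item If $L'$ is a compact group and $h\colon L'\to L$ is a continuous homomorphism, then $h^{-1}[G]$ is countably compact.
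\item If $\mathcal G$ is a non-empty family of subgroups of $L$, then $\bigcap\mathcal G$ is topologically isomorphic to a closed subgroup of $\prod\mathcal G$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), given a sequence $g_k+z_k$ with $g_k\in G$ and $z_k\in N$, take $p$ such that $\plim{p}_k g_k\in G$, and note that $\plim{p}_k z_k\in N$. For (2), given $x_k\in h^{-1}[G]$, take $p$ such that $\plim{p}_k h(x_k)\in G$; then $\plim{p}_k x_k\in h^{-1}[G]$. For (3), following Nov\'ak \cite{N}, intersect $\prod\mathcal G$ with the diagonal of $L^{\mathcal G}$.
\end{proof}

For an Abelian group $A$ let $A^*=\Hom(A,\T)$ be the group of \emph{all} characters of $A$, regardless of any topology that $A$ may carry. It is compact in the topology of pointwise convergence. Since $\T$ is divisible, characters of subgroups of $A$ extend to $A$.

The \emph{Bohr compactification} of the abstract group $A$ is the compact group $bA=\Hom(A^*,\T)$. The formula $\iota(a)(\psi)=\psi(a)$ defines an injective homomorphism $\iota\colon A\to bA$ with dense range. We write $A^{\#}$ for $A$ with the topology induced by $\iota$. Every subgroup of $A^{\#}$ is closed. For every homomorphism $h$ from $A$ to a compact Abelian group $L$ there is a continuous homomorphism $\overline h\colon bA\to L$ with $\overline h\circ\iota=h$. A homomorphism $h\colon A\to B$ induces the continuous homomorphism $bh\colon bA\to bB$ given by $bh(z)(\psi)=z(\psi\circ h)$.

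For a fixed $\psi\in A^*$, the map $z\mapsto z(\psi)$ is a continuous character of $bA$. Hence, if $z(\psi)=0$ for all $z$ in some subset of $bA$, the same holds on the closed subgroup generated by that subset.

\medskip

Finally, partition $\omega$ into consecutive finite intervals $J_l$, $l\in\omega$, such that
\[
|J_l|=(l+1)^2r_l+1,\qquad\text{where } r_l=\sum_{i<l}|J_i|.
\]
The next lemma is the construction of \cite[Section 4]{HMRS}. As in \cite{TT1}, weak P-points replace the almost disjoint family used there, which raises the number of ultrafilters from $\cc$ to $2^{\cc}$.

\begin{lemma}\label{l:ultrafilters}
There is a family $\{p_\alpha:\alpha<2^{\cc}\}\subseteq\omega^*$ with the following property. For every countable $D\subseteq 2^{\cc}$ there are pairwise disjoint sets $B_\alpha\subseteq\omega$, $\alpha\in D$, such that
\[
\bigcup_{l\in B_\alpha}(J_l\setminus C_l)\in p_\alpha\qquad(\alpha\in D)
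\]
whenever the sets $C_l\subseteq J_l$ satisfy $|C_l|\leq(l+1)r_l$ for all but finitely many $l$.
\end{lemma}

\begin{proof}
A weak P-point is a point of $\omega^*$ which is not in the closure of any countable set of other points of $\omega^*$. By Kunen's theorem \cite{K} there are distinct weak P-points $u_\alpha$, $\alpha<2^{\cc}$. The filter
\[
\mathcal F=\{U\subseteq\omega: \lim_{l}|J_l\setminus U|/|J_l|=0\}
\]
contains the cofinite sets, and each of its members meets all but finitely many $J_l$. So there is $p_\alpha\in\omega^*$ which extends $\mathcal F$ and contains $\bigcup_{l\in B}J_l$ for every $B\in u_\alpha$.

Enumerate $D$ without repetitions as $\alpha_0,\alpha_1,\dots$. Choose $B'_i\in u_{\alpha_i}$ belonging to no $u_{\alpha_j}$ with $j\neq i$, and put $B_{\alpha_i}=B'_i\setminus\bigcup_{j<i}B'_j$. Then $B_{\alpha_i}\in u_{\alpha_i}$. It remains to observe that $\bigcup_l(J_l\setminus C_l)\in\mathcal F$.
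\end{proof}

The intervals $J_l$ and the ultrafilters $p_\alpha$ are fixed from now on.

\section{Powers which are not selectively pseudocompact}

Let $K$ be a sequentially compact subgroup of a compact Abelian group $L$. Let $v\colon bK\to L$ be the continuous homomorphism with $v(\iota(x))=x$ for $x\in K$. Given $Z\subseteq\Ker(v)$, let $N(Z)$ be the union of the closed subgroups of $bK$ generated by countable subsets of $Z$, and put
\[
G(Z)=\iota[K]+N(Z)\subseteq bK.
\]
Then $N(Z)$ is an $\omega$-bounded subgroup of $\Ker(v)$, and $G(Z)\cap\Ker(v)=N(Z)$. Note that if $d$ is a null sequence in $K$, then $\plim{p}_k\iota(d(k))\in\Ker(v)$ for every $p\in\omega^*$.

An extension of one countably compact group by another need not be countably compact \cite{BT}. For $G(Z)$ it is enough to take care of the null sequences of $K$.

\begin{lemma}\label{l:cc}
Let $n\geq1$. Suppose that for any null sequences $e^0,\dots,e^{n-1}$ in $K$ there are a strictly increasing $\sigma\colon\omega\to\omega$ and a $p\in\omega^*$ such that
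\[
\plim{p}_k\iota(e^i(\sigma(k)))\in N(Z)\qquad(i<n).
\]
Then $G(Z)^n$ is countably compact.
\end{lemma}

\begin{proof}
Consider sequences $g^i(k)=\iota(x^i(k))+z^i(k)$, $i<n$, with $x^i(k)\in K$ and $z^i(k)\in N(Z)$. Passing to a common subsequence, assume that $x^i(k)$ converges in $K$ to some $a^i$. Take $\sigma$ and $p$ for the null sequences $e^i(k)=x^i(k)-a^i$. Each of the three summands in
\[
g^i(\sigma(k))=\iota(a^i)+\iota(e^i(\sigma(k)))+z^i(\sigma(k))
\]
has a $p$-limit in $G(Z)$, the last one because $N(Z)$ is $\omega$-bounded.
\end{proof}

Our first application answers Question \ref{q:GT}.

\begin{theorem}\label{t:selective}
For every integer $n\geq1$ there is a Boolean topological group $G$ such that $G^n$ is countably compact and $G^{n+1}$ is not selectively pseudocompact.
\end{theorem}

\begin{proof}
Let $K=L=2^\omega$, a vector space over the two-element field. For $x\in K\setminus\{0\}$ put
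\[
\ell(x)=\min\{j:x(j)=1\}\qquad\text{and}\qquad c(x)=\lfloor \ell(x)/(n+1)\rfloor .
\]
Non-zero vectors with pairwise distinct values of $\ell$ are linearly independent.

Call a tuple $\langle d^j:j<s\rangle$ of sequences in $K\setminus\{0\}$ \emph{reduced} if $s\leq n$ and
\begin{enumerate}[(i)]
\item for every $k$, the numbers $\ell(d^j(k))$, $j<s$, are distinct;
\item the sets $\{c(d^j(k)):j<s\}$, $k\in\omega$, are pairwise disjoint.
\end{enumerate}
By (ii), each $d^j$ is a null sequence. List the reduced tuples as $\langle d^j_\alpha:j<s_\alpha\rangle$, $\alpha<\cc$, and put
\[
z^j_\alpha=\plim{p_\alpha}_k\iota(d^j_\alpha(k)),\qquad Z=\{z^j_\alpha:\alpha<\cc,\ j<s_\alpha\},\qquad G=G(Z).
\]

\begin{claim}
$G^n$ is countably compact.
\end{claim}

\begin{proofclaim}
Let $e^0,\dots,e^{n-1}$ be null sequences. For each $k$, Gaussian elimination gives a basis $\langle d^j(k):j<s(k)\rangle$ of the span of $e^0(k),\dots,e^{n-1}(k)$ on which $\ell$ is one-to-one. Pass to a subsequence on which $s(k)$ has a constant value $s$, possibly $0$, and the coefficients of each $e^i(k)$ in this basis do not depend on $k$. As the $e^i$ are null, $\ell(d^j(k))\to\infty$ for every $j<s$. So on a further subsequence the tuple is reduced, and equals $\langle d^j_\alpha:j<s_\alpha\rangle$ for some $\alpha$. Along that subsequence the $p_\alpha$-limit of $\iota(e^i(k))$ is a sum of some of the $z^j_\alpha$, and Lemma \ref{l:cc} applies.
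\end{proofclaim}

Write $S_\alpha(k)=\{c(d^j_\alpha(k)):j<s_\alpha\}$.

\begin{claim}\label{c:cells}
For every countable $D\subseteq\cc$ there are $U_\alpha\in p_\alpha$, $\alpha\in D$, such that the sets $S_\alpha(k)$, indexed by the pairs $(\alpha,k)$ with $\alpha\in D$ and $k\in U_\alpha$, are pairwise disjoint.
\end{claim}

\begin{proofclaim}
Take the sets $B_\alpha$ from Lemma \ref{l:ultrafilters}. Let $T_l$ be the union of all $S_\beta(k)$ such that $\beta\in D$ and $k\in J_i$ for some $i\in B_\beta$ with $i<l$. Since the $B_\beta$ are disjoint, $|T_l|\leq nr_l$. For $l\in B_\alpha$ put
\[
C_l=\{k\in J_l:S_\alpha(k)\cap T_l\neq\emptyset\},
\]
and let $C_l=\emptyset$ if $l$ is in no $B_\alpha$. By (ii), $|C_l|\leq nr_l$. Hence $U_\alpha=\bigcup_{l\in B_\alpha}(J_l\setminus C_l)$ belongs to $p_\alpha$. Two of the sets in question are disjoint by (ii) if their indices $k$ lie in the same interval $J_l$, and by the choice of the $C_l$ otherwise.
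\end{proofclaim}

For $k\in\omega$ consider the non-empty open set
\[
W_k=\prod_{i\leq n}\{g\in G: v(g)\neq0\text{ and }\ell(v(g))=(n+1)k+i\}\subseteq G^{n+1}.
\]
Suppose that some points $\langle g^i(k):i\leq n\rangle\in W_k$ have a $p$-limit in $G^{n+1}$, where $p\in\omega^*$. Put $x^i(k)=v(g^i(k))$. Then $g^i(k)-\iota(x^i(k))\in N(Z)$, so the point
\[
y^i=\plim{p}_k\iota(x^i(k))
\]
belongs to $G$. As $x^i$ is a null sequence, $y^i\in G\cap\Ker(v)=N(Z)$. Choose a countable $D\subseteq\cc$ such that $y^0,\dots,y^n$ lie in the closed subgroup generated by $\{z^j_\alpha:\alpha\in D,\ j<s_\alpha\}$. Take the sets $U_\alpha$ from Claim \ref{c:cells}, and let
\[
X=\{d^j_\alpha(k):\alpha\in D,\ k\in U_\alpha,\ j<s_\alpha\}.
\]
The function $\ell$ is one-to-one on $X$, and $c$ takes each value at most $n$ times on $X$. So for every $k$, at least one of the $n+1$ numbers $(n+1)k+i$, $i\leq n$, is missing from $\ell[X]$. Fix $i\leq n$ such that
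\[
E=\{k:(n+1)k+i\notin\ell[X]\}\in p.
\]
The members of $X$ and the vectors $x^i(k)$, $k\in E$, have pairwise distinct values of $\ell$. There is therefore a $\psi\in K^*$ which vanishes on $X$ and has $\psi(x^i(k))=1/2$ for all $k\in E$. The first property gives $z^j_\alpha(\psi)=0$ for all $\alpha\in D$ and $j<s_\alpha$, whence $y^i(\psi)=0$. The second gives $y^i(\psi)=1/2$, a contradiction.
\end{proof}

In particular $G^{n+1}$ is not countably pracompact, so the example of \cite{BRZ} does not need $\MA$. We next show that the theorem has no analogue for infinite exponents.

\begin{proposition}\label{p:finite}
A product of topological groups is selectively pseudocompact provided that all of its finite subproducts are.
\end{proposition}

\begin{proof}
Countably many basic open sets restrict only countably many coordinates. So it suffices to consider a product $\prod_{j\in\omega}G_j$ and non-empty basic open sets $\prod_jU^j_k$, $k\in\omega$. We write the groups multiplicatively.

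Each $G_j$ is pseudocompact, hence precompact, and so embeds in a product of unitary groups. Projecting to countably many factors, we get a continuous homomorphism $\pi_j$ of $G_j$ onto a metrizable group $K_j$, and non-empty open sets $V^j_k\subseteq K_j$ of diameter less than $2^{-k}$, with $\pi_j^{-1}[V^j_k]\subseteq U^j_k$. Being pseudocompact and metrizable, $K_j$ is compact. Thus there is an infinite $A\subseteq\omega$ such that, for every $j$, the sets $V^j_k$, $k\in A$, converge to a point $t_j\in K_j$. Pick $a_j\in\pi_j^{-1}(t_j)$, and partition $A$ into infinite sets $A_m$, $m\in\omega$.

Fix $m$. By hypothesis there are points $\langle y^j_k:j\leq m\rangle\in\prod_{j\leq m}\pi_j^{-1}[V^j_k]$, $k\in A_m$, with a cluster point $\langle b_j:j\leq m\rangle$. Necessarily $\pi_j(b_j)=t_j$. Hence
\[
x^j_k=y^j_kb_j^{-1}a_j\in\pi_j^{-1}[V^j_k]\subseteq U^j_k\qquad(j\leq m,\ k\in A_m),
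\]
and the points $\langle x^j_k:j\leq m\rangle$, $k\in A_m$, cluster at $\langle a_j:j\leq m\rangle$.

Do this for every $m$, and choose the remaining $x^j_k\in U^j_k$ arbitrarily. A basic neighbourhood of $\langle a_j:j\in\omega\rangle$ depends only on the coordinates $j\leq m$ for some $m$, so it contains $\langle x^j_k:j\in\omega\rangle$ for infinitely many $k\in A_m$.
\end{proof}

\begin{corollary}\label{c:exponents}
Let $\kappa\geq2$ be a cardinal. There is a topological group $G$ such that $G^\lambda$ is selectively pseudocompact for all $\lambda<\kappa$ and $G^\kappa$ is not, if and only if $\kappa$ is finite.\qed
\end{corollary}

\section{Precompact groups as quotients of closed subgroups}

We now run the same construction over a divisible group $K$ in order to answer Question \ref{q:DT}.

\begin{theorem}\label{t:main}
Let $H$ be a precompact Abelian group. Then:
\begin{enumerate}[\upshape(1)]
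\item $H^{\#}$ is topologically isomorphic to a closed subgroup of a product of countably compact Abelian groups, so $H$ is a continuous isomorphic image of such a subgroup;
\item $H$ is a quotient of a closed subgroup of a product of countably compact Abelian groups.
\end{enumerate}
If $|H|\leq2^{\cc}$, in particular if $H$ is separable, two factors suffice in both statements.
\end{theorem}

We first need a substitute for linear independence. Given $m,M\in\omega$, call a finite tuple $\langle x_i:i\in J\rangle$ in an Abelian group \emph{$(m,M)$-free} if $mx_i=0$ for all $i$, and every relation $\sum_iq_ix_i=0$ with integers $|q_i|\leq M$ has all $q_i\in m\Z$. The value $m=0$ is allowed.

For $m=0$ and torsion-free groups, the following lemma is essentially in \cite[Sections 3 and 4]{TR}. We prove it by a compactness argument which also handles torsion.

\begin{lemma}\label{l:exchange}
For all $r,s,m\in\omega$ and $\varepsilon>0$ there is an $M=M(r,s,m,\varepsilon)\in\omega$ with the following property. Let $B$ be an Abelian group, let $a_0,\dots,a_{r-1}\in B$, let $\langle x_i:i<s\rangle$ be an $(m,M)$-free tuple in $B$, let $\psi\in B^*$, and let $t\in\T$ satisfy $mt=0$. Then there are $C\subseteq s$ with $|C|\leq(m+1)r$ and $\varphi\in B^*$ such that
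\[
\|\varphi(a_j)-\psi(a_j)\|<\varepsilon\quad(j<r),\qquad
\|\varphi(x_i)-t\|<\varepsilon\quad(i\in s\setminus C).
\]
\end{lemma}

\begin{proof}
Suppose that for every $M$ there is a counterexample $B_M$, $a^M_j$, $x^M_i$, $\psi_M$, $t_M$. Denote the standard generators of $\Z^{r+s}$ by $e_j$ ($j<r$) and $f_i$ ($i<s$). Let $R_M$ be the kernel of the homomorphism $\Z^{r+s}\to B_M$ with $e_j\mapsto a^M_j$ and $f_i\mapsto x^M_i$. Restrict $M$ to an infinite set along which
\begin{itemize}
\item the characteristic functions of the $R_M$ converge pointwise to that of a set $R$, necessarily a subgroup;
\item $\psi_M(a^M_j)$ converges to some $w_j\in\T$, for each $j<r$;
\item $t_M$ converges to some $t\in\T$, so that $mt=0$.
\end{itemize}
Let $Q=\Z^{r+s}/R$. Let $E$ and $F$ be the subgroups of $Q$ generated by the classes of the $e_j$ and of the $f_i$, respectively. Each member of $R$ belongs to $R_M$ for all large $M$. It follows that $e_j\mapsto w_j$ defines a character of $E$. It also follows, by $(m,M)$-freeness, that the classes of the $f_i$ identify $F$ with $(\Z/m\Z)^s$.

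We claim that for some $C\subseteq s$ with $|C|\leq(m+1)r$, the projection of $F$ to the coordinates in $C$ is one-to-one on $E\cap F$. As a subgroup of $E$, the group $E\cap F$ is generated by at most $r$ elements. If $m=0$, it spans a subspace of $\mathbb Q^s$ of dimension at most $r$, and $r$ coordinates suffice. If $m>0$, it has at most $m^r$ elements. As long as the projection has a non-trivial kernel on $E\cap F$, adding a suitable coordinate at least halves this kernel. So $r\log_2m$ coordinates suffice.

Consequently $E$ has trivial intersection with the subgroup generated by the classes of the $f_i$, $i\notin C$. So there is a $\theta\in Q^*$ with $\theta(e_j)=w_j$ for $j<r$ and $\theta(f_i)=t$ for $i\notin C$. View $\theta$ as a point of the annihilator $R^\perp\subseteq\T^{r+s}$. Let $O$ be the open set of points of $\T^{r+s}$ at distance less than $\varepsilon/2$ from $\theta$ in every coordinate.

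The Fourier transform of the Haar probability measure of $R_M^\perp$ is the characteristic function of $R_M$, and likewise for $R$. Hence these measures converge weakly to the Haar measure of $R^\perp$, which gives $O$ positive mass. Thus $O$ meets $R_M^\perp$ for all large $M$. A point of $O\cap R_M^\perp$ is a character of $\Z^{r+s}/R_M$, which is a subgroup of $B_M$, and so it extends to some $\varphi\in B_M^*$. For large $M$, the set $C$ and this $\varphi$ contradict the choice of the $M$th counterexample.
\end{proof}

For the rest of the section let
\[
K=\{x\in\T^{2^{\cc}}: x\text{ has countable support}\}.
\]
This group is sequentially compact and divisible, and $|K^\omega|=2^{\cc}$. Every Abelian group of size at most $2^{\cc}$ embeds algebraically in $K$, since its divisible hull is a direct sum of at most $2^{\cc}$ subgroups of $\T$.

\begin{proposition}\label{p:two}
There are countably compact subgroups $G_0$ and $G_1$ of $bK$ such that $G_0\cap G_1=\iota[K]$.
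\end{proposition}

\begin{proof}
Put $M_l=\max\{M(r_l,|J_l|,m,2^{-l}):m\leq l\}$. Call a null sequence $d$ in $K$ \emph{$m$-regular} if $\langle d(k):k\in J_l\rangle$ is $(m,M_l)$-free for every $l$. The case distinction in the next claim is the usual one behind the almost $n$-torsion sets of \cite{DS}.

\begin{claim}\label{c:regular}
Every null sequence $e$ in $K$ has an $m$-regular subsequence for some $m\in\omega$.
\end{claim}

\begin{proofclaim}
If some positive integer annihilates $e(k)$ for infinitely many $k$, let $m$ be the least such integer and keep only the terms it annihilates. Otherwise let $m=0$. If $q\in\Z\setminus m\Z$, then $qe(k)=0$ for only finitely many $k$; when $m>0$, this is because $\gcd(q,m)<m$. Since $qe(k)\to0$, the sequence $\langle qe(k):k\in\omega\rangle$ takes every value only finitely often.

Choose the terms of the subsequence one at a time. To fill a position in $J_l$, consider the finite set of all combinations, with coefficients in $[-M_l,M_l]$, of the terms already placed in $J_l$. Take a later term $x$ of $e$ such that $qx$ is outside this set whenever $|q|\leq M_l$ and $q\notin m\Z$.

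Consider a relation with coefficients in $[-M_l,M_l]$ among the terms placed in $J_l$. The summands with coefficients in $m\Z$ vanish. If any summand remained, the last one would contradict its choice.
\end{proofclaim}

Split $2^{\cc}$ into two sets $I_0$ and $I_1$ of size $2^{\cc}$. Choose $m_\alpha$-regular sequences $d_\alpha$, $\alpha<2^{\cc}$, so that every sequence which is $m$-regular for some $m$ appears with an index in $I_0$ and also with an index in $I_1$. Put
\[
z_\alpha=\plim{p_\alpha}_k\iota(d_\alpha(k)),\qquad Z_i=\{z_\alpha:\alpha\in I_i\},\qquad G_i=G(Z_i).
\]
Both groups are countably compact by Claim \ref{c:regular} and Lemma \ref{l:cc}. Note that $m_\alpha z_\alpha=0$.

\begin{claim}\label{c:independent}
Let $D\subseteq2^{\cc}$ be countable, and for $\alpha\in D$ let $t_\alpha\in\T$ satisfy $m_\alpha t_\alpha=0$. Then there is a $\varphi\in K^*$ such that $z_\alpha(\varphi)=t_\alpha$ for all $\alpha\in D$.
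\end{claim}

\begin{proofclaim}
Take the sets $B_\alpha$ from Lemma \ref{l:ultrafilters}. Since the $p_\alpha$ are free, we may remove finitely many points from each $B_\alpha$ and assume that $l\geq m_\alpha$ for $l\in B_\alpha$. Put $X_l=d_\alpha[J_l]$ if $l\in B_\alpha$, and $X_l=\emptyset$ if $l$ is in no $B_\alpha$.

We define $\varphi_l\in K^*$ and $C_l\subseteq J_l$ recursively, starting with $\varphi_0=0$. If $l$ is in no $B_\alpha$, let $\varphi_{l+1}=\varphi_l$ and $C_l=\emptyset$. Suppose that $l\in B_\alpha$. The set $\bigcup_{i<l}X_i$ has at most $r_l$ elements, so Lemma \ref{l:exchange} gives $C_l\subseteq J_l$ and $\varphi_{l+1}\in K^*$ such that
\begin{enumerate}[(a)]
\item $|C_l|\leq(m_\alpha+1)r_l\leq(l+1)r_l$;
\item $\|\varphi_{l+1}(x)-\varphi_l(x)\|<2^{-l}$ for $x\in\bigcup_{i<l}X_i$;
\item $\|\varphi_{l+1}(d_\alpha(k))-t_\alpha\|<2^{-l}$ for $k\in J_l\setminus C_l$.
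\end{enumerate}
Let $\varphi$ be a cluster point of $\langle\varphi_l:l\in\omega\rangle$ in the compact group $K^*$. By (b) and (c),
\[
\|\varphi(d_\alpha(k))-t_\alpha\|\leq\sum_{i\geq l}2^{-i}=2^{1-l}\qquad(l\in B_\alpha,\ k\in J_l\setminus C_l).
\]
Thus $\varphi(d_\alpha(k))$ converges to $t_\alpha$ along $\bigcup_{l\in B_\alpha}(J_l\setminus C_l)$. By (a) this set belongs to $p_\alpha$, so $z_\alpha(\varphi)=t_\alpha$.
\end{proofclaim}

Let $z\in N(Z_0)\cap N(Z_1)$. For $i<2$ take a countable $D_i\subseteq I_i$ such that $z$ lies in the closed subgroup generated by $\{z_\alpha:\alpha\in D_i\}$. Given $\psi\in K^*$, Claim \ref{c:independent} yields a $\varphi\in K^*$ with
\[
z_\alpha(\varphi)=z_\alpha(\psi)\quad(\alpha\in D_0),\qquad z_\alpha(\varphi)=0\quad(\alpha\in D_1).
\]
The first condition implies $z(\varphi)=z(\psi)$, and the second implies $z(\varphi)=0$. As $\psi$ was arbitrary, $z=0$.

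Finally, suppose that $\iota(x_0)+y_0=\iota(x_1)+y_1$ with $x_i\in K$ and $y_i\in N(Z_i)$. Applying $v$ gives $x_0=x_1$, and then $y_0=y_1=0$. Hence $G_0\cap G_1=\iota[K]$.
\end{proof}

These two groups already control Abelian groups of every size.

\begin{proposition}\label{p:all}
For every Abelian group $A$ there is a non-empty family $\mathcal G$ of countably compact subgroups of $bA$ with $\bigcap\mathcal G=\iota[A]$. If $|A|\leq2^{\cc}$, one can take $|\mathcal G|\leq2$.
\end{proposition}

\begin{proof}
For $h\in\Hom(A,K)$ and $i<2$ let $G_{h,i}=(bh)^{-1}[G_i]$. This group contains $\iota[A]$, and it is countably compact by Fact \ref{f:basic}(2). We show:
\begin{itemize}
\item[$(*)$] if $h$ is one-to-one on a subgroup $B$ of $A$, then $G_{h,0}\cap G_{h,1}\cap\overline{\iota[B]}=\iota[B]$.
\end{itemize}
Let $z$ belong to the left-hand side. Then $bh(z)$ lies in $\iota[K]$ and in the closure of $\iota[h[B]]$. Since $h[B]$ is closed in $K^{\#}$, there is an $a\in B$ with $bh(z)=\iota(h(a))$. Let $\psi\in A^*$. As $h$ is one-to-one on $B$, there is a $\chi\in K^*$ such that $\chi\circ h$ agrees with $\psi$ on $B$. Since $z\in\overline{\iota[B]}$,
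\[
z(\psi)=z(\chi\circ h)=bh(z)(\chi)=\chi(h(a))=\psi(a).
\]
So $z=\iota(a)$, which proves $(*)$.

If $|A|\leq2^{\cc}$, take a one-to-one $h$, let $\mathcal G=\{G_{h,0},G_{h,1}\}$, and apply $(*)$ with $B=A$.

In general, let $\mathcal G$ consist of all the groups $G_{h,i}$ together with the $\omega$-bounded group
\[
\bigcup\{\overline{\iota[B]}:B\text{ is a countable subgroup of }A\}.
\]
If $z\in\bigcap\mathcal G$, then $z\in\overline{\iota[B]}$ for some countable $B$. Since $K$ is divisible, an embedding of $B$ into $K$ extends to some $h\in\Hom(A,K)$. By $(*)$, $z\in\iota[B]$.
\end{proof}

To turn continuous images into quotients we add a $\Sigma$-product to a diagonal, a standard device in the theory of pseudocompact groups.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mathcal G$ be the family given by Proposition \ref{p:all} for the abstract group $H$. Let $L$ be the compact completion of $H$, and let $\pi\colon bH\to L$ be the continuous homomorphism with $\pi(\iota(a))=a$ for $a\in H$. It is onto, and it maps $\iota[H]=\bigcap\mathcal G$ bijectively onto $H$. So (1) follows from Fact \ref{f:basic}(3).

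For (2), consider the compact group
\[
P=\{x\in(bH)^{\omega_1}:\pi(x(\xi))=\pi(x(0))\text{ for all }\xi<\omega_1\}
\]
and the homomorphism $\rho\colon P\to L$ given by $\rho(x)=\pi(x(0))$. It is a continuous surjection between compact groups, hence open, and $\Ker(\rho)=\Ker(\pi)^{\omega_1}$. The set $S$ of countably supported elements of $\Ker(\rho)$ is a dense $\omega$-bounded subgroup of $\Ker(\rho)$. Let $\delta\colon bH\to P$ be the diagonal embedding.

By Fact \ref{f:basic}(1), the group $\delta[G]+S$ is countably compact for every $G\in\mathcal G$. Since $\delta[bH]\c Ssymbol$
\end{proof}

\end{document}
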